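\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\mv}{\operatorname{mv}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal rounding of multi-allocations with monotone and subadditive valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much value is lost when a $d$-multi-allocation, in which every item is held by at most $d$ agents, is turned into an allocation. Feige showed that if $d$ is a power of two, then every subadditive agent can keep a $1/d$ fraction of her value, up to a $(d-1)/d$ fraction of her best item. We prove this bound for every $d$, and it is tight for every $d$. The result follows from a rounding theorem for arbitrary monotone valuations: every monotone set function has a Lipschitz extension against which any fractional allocation can be rounded with a loss of less than one item per agent. We also obtain the optimal proportionality guarantee, up to one good, for subadditive agents with arbitrary entitlements.
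\end{abstract}

\section{Introduction}

A common way to divide indivisible goods fairly is to solve a relaxed problem in which items may be shared, and then to decide who keeps each shared item. For additive valuations the second step is well understood. Any fractional allocation can be rounded so that each agent loses less than the value of one item \cite{LST90,BD05}. These arguments rely on linearity and do not carry over to subadditive or general monotone valuations.

\paragraph{Multi-allocations.} In a \emph{$d$-multi-allocation} $(A_1,\ldots,A_n)$, every item belongs to at most $d$ of the sets. Feige \cite{Fei25} proved that if the valuations are subadditive and $d$ is a power of two, then there are disjoint sets $X_i\subseteq A_i$ with
\begin{equation}\label{eq:feige}
v_i(X_i)\ \ge\ \frac{v_i(A_i)}{d}-\frac{d-1}{d}\,\max_{e\in A_i}v_i(\{e\})\qquad\text{for every agent } i.
\end{equation}
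This theorem is the last step in the recent progress on the \emph{maximin share} (MMS) for subadditive agents, including the constant-factor guarantees of \cite{FF26,NPS26}.

Its proof halves the multiplicity of every item repeatedly, and so it leaves open whether (\ref{eq:feige}) holds for other values of $d$, starting with $d=3$. For such $d$ one rounds up to the next power of two, which can cost almost a factor of two even when all items are tiny. For additive valuations no such restriction is needed. In this work we remove it for subadditive valuations.

\subsection{Our Contribution}

Formal definitions are given in Section~\ref{sec:prelim}, and Table~\ref{tab:results} compares our bounds with earlier ones.

\paragraph{Monotone Valuations.} In Section~\ref{sec:monotone} we associate with every monotone set function $f$ an extension $\hat f$ to fractional bundles, which depends on $f$ alone. Every fractional allocation can be rounded so that each agent falls short of her extended value by less than her largest marginal value. It can also be rounded with no loss in total value (Theorem~\ref{thm:rounding}). Neither bound depends on how many agents share an item.

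We derive a purely ordinal guarantee (Theorem~\ref{thm:split}). Suppose that each agent $i$ claims a $1/d_i$ share of every item in a set $A_i$, and that no item is oversubscribed. Then she can be given a bundle at least as good as \emph{every} part of some $d_i$-partition of $A_i$, after at most $d_i-1$ items are set aside.

\paragraph{Subadditive Valuations.} In Section~\ref{sec:subadditive} we prove (\ref{eq:feige}) for every $d$, and show that it is tight for every $d$ (Theorem~\ref{thm:main}). Each agent may even have her own integer $d_i$, provided that the numbers $1/d_i$ sum to at most one over the holders of each item. For arbitrary entitlements $b_i$, each agent can get a $1/\lceil 1/b_i\rceil$ fraction of her value for all the items, up to one good, and this fraction is optimal (Theorem~\ref{thm:entitlements}). We also show that the extension of a subadditive function is subadditive (Proposition~\ref{prop:subadd}).

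\begin{table}[ht]
\centering
\caption{Guarantees for rounding a $d$-multi-allocation. Here $v$ is the agent's value for her set, $\delta$ is her value for its best item, and $\hat d=2^{\lceil\log_2 d\rceil}$. Our results are in bold.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
Valuation class & Multiplicity & Guarantee\\
\midrule
Additive & any $d$ & $(v-(d-1)\delta)/d$, by LP rounding (see \cite{Fei25})\\
Subadditive & any $d$ & $(v-(\hat d-1)\delta)/\hat d$ \cite{Fei25}\\
Subadditive & any $d$ & \textbf{$\boldsymbol{(v-(d-1)\delta)/d}$, tight [Thm~\ref{thm:main}]}\\
Monotone & any $d$ & \textbf{minmax share up to one good [Cor~\ref{cor:minmax}]}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Discussion.} We round the binary digits of a fractional allocation one at a time, starting from the least significant. Each digit gives an instance on a multi-graph, where every agent can secure the value of a two-player picking game \cite{Fei25}. The difficulty is that these values are not smooth. An arbitrarily small change of the fractional bundle can change the value by a whole item, so the losses need not decay from one digit to the next.

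We therefore use the \emph{mean value} of the game in the sense of Milnor \cite{Mil53}, which is the value per copy when many copies are played at once. The mean value responds to half an item by at most half a marginal, so the losses form a geometric series. It is also additive over games, and this lets us bound the extension from below with no further loss.

Our results are existential. They do not improve the best known MMS constant, whose proof only uses $d=2$.

\subsection{Further related work}

\paragraph{Maximin Share.} The notion is due to Budish \cite{Bud11}. For subadditive agents, no ratio above $1/2$ is possible \cite{GHSSY22}. Multi-allocations were used for this problem in \cite{SS24,FH25,SS25}, where shared items are assigned at random. With (\ref{eq:feige}) in place of random assignment, the ratio improved to $\Omega(1/\log\log n)$ \cite{Fei25}, then to $\Omega(1/\log^* n)$ \cite{LS26}, and recently to $1/9$ \cite{NPS26} and $1/8$ \cite{FF26}.

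\paragraph{Graphical Valuations.} A $2$-multi-allocation is an instance of the graph model of \cite{CFKS23}, with agents as vertices and items as edges. Christodoulou and Mastrakoulis \cite{CM25} obtain share guarantees on multi-graphs for additive and XOS agents by letting an agent pick an edge and passing the turn to its other endpoint. Feige \cite{Fei25} runs such a walk with optimal strategies of picking games. We use his version as Lemma~\ref{lem:walk}.

\paragraph{Rounding and Discrepancy.} Rounding digit by digit is a classical device in discrepancy theory \cite{LSV86}. Alon \cite{Alo03} finds perfect matchings in regular bipartite graphs by padding the degree to a power of two and halving repeatedly. For submodular functions, fractional solutions are usually rounded against the multilinear extension \cite{CCPV11}. Discrepancy bounds for non-additive functions appear in \cite{DF25,HMMS26,ARW26}.

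\paragraph{Proportionality and the Minmax Share.} Proportionality up to one good was introduced in \cite{CFS17}, and it is attainable for additive agents with arbitrary entitlements \cite{AMS20}. Bogomolnaia and Moulin \cite{BM23} show that the minmax share can be guaranteed in the division of a cake among agents with equal rights and non-additive preferences.

\section{Preliminaries}\label{sec:prelim}

There is a set $N=\{1,\ldots,n\}$ of agents and a set $M$ of $m$ items. We write $\one_S$ for the indicator vector of $S\subseteq M$. A \emph{$d$-partition} of a set is a partition into $d$ possibly empty parts.

\paragraph{Valuation Classes.} A function $f:2^M\to\mathbb R$ is \emph{monotone} if $f(S)\le f(T)$ whenever $S\subseteq T$. Its \emph{largest marginal} is
\[
\delta(f)=\max_{S\subseteq M,\ e\in M}\big(f(S\cup\{e\})-f(S)\big),
\]
taken to be $0$ if the ground set is empty. Its \emph{dual} is $f^*(S)=-f(M\setminus S)$, which is again monotone. A \emph{valuation} is a monotone function $v$ with $v(\emptyset)=0$. It is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$.

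\paragraph{Allocations and Multi-allocations.} An \emph{allocation} is a tuple $(X_1,\ldots,X_n)$ of disjoint sets. By monotonicity, leftover items can be handed out afterwards without harming any of our guarantees. A \emph{multi-allocation} is an arbitrary tuple $(A_1,\ldots,A_n)$ of sets. For a vector $\mathbf d=(d_1,\ldots,d_n)$ of positive integers, we call it \emph{$\mathbf d$-feasible} if
\[
\sum_{i:\,e\in A_i}\frac1{d_i}\le 1\qquad\text{for every item } e.
\]
A $d$-multi-allocation is the case $\mathbf d=(d,\ldots,d)$. Feige \cite{Fei25} also allows different powers of two $d_i$, requiring that every item of $A_i$ have at most $d_i$ holders. That condition implies $\mathbf d$-feasibility.

\paragraph{Fractional Allocations.} Let $y=(y_1,\ldots,y_n)$ with $y_i\in[0,1]^M$, and let $s(e)=\sum_i y_i(e)$ be the \emph{supply} of item $e$. We call $y$ a \emph{fractional allocation} if every supply is at most $1$, and a \emph{profile} if every supply is an integer. A \emph{rounding} of a profile is a tuple $(X_1,\ldots,X_n)$ such that each item $e$ lies in exactly $s(e)$ of the sets, and $\one_{X_i}(e)=y_i(e)$ whenever $y_i(e)\in\{0,1\}$.

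\paragraph{Fairness Notions.} For a set $A$ and a valuation $v_i$, the \emph{$1$-out-of-$d$ maximin share} and the \emph{minmax share} are
\[
\mu_i^d(A)=\max_{P}\min_{j}v_i(P_j)\qquad\text{and}\qquad \nu_i^d(A)=\min_{P}\max_{j}v_i(P_j),
\]
where $P$ ranges over the $d$-partitions of $A$. If $v_i$ is subadditive, then $\nu_i^d(A)\ge v_i(A)/d$. An allocation or multi-allocation is \emph{$\rho$-MMS} if each agent values her set at least $\rho\,\mu_i^n(M)$. A set $X$ gives agent $i$ value $t$ \emph{up to one good} if $v_i(X\cup D)\ge t$ for some $D\subseteq M$ with $|D|\le1$.

\section{Monotone valuations}\label{sec:monotone}

We first develop the facts about picking games that we need. We then treat multi-graphs, and use them as the building block for general fractional allocations.

\subsection{Our Tools}

\begin{definition}[Picking game]
A \emph{game} $G=(F,g)$ consists of a finite board $F$ and a monotone payoff $g:2^F\to\mathbb R$. Two players, Max and Min, take turns claiming an unclaimed element until none is left. If Max ends with the set $S$, then Min pays her $g(S)$. We write $V^+(G)$ for the value when Max starts, $V^-(G)$ for the value when Min starts, and $\delta(G)$ for $\delta(g)$.
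\end{definition}

For $e\in F$, let $G_{+e}$ and $G_{-e}$ be the games on $F\setminus\{e\}$ with payoffs $S\mapsto g(S\cup\{e\})$ and $S\mapsto g(S)$, respectively. Both values equal $g(\emptyset)$ if $F$ is empty. Otherwise
\[
V^+(G)=\max_{e\in F}V^-(G_{+e}),\qquad V^-(G)=\min_{e\in F}V^+(G_{-e}).
\]
The \emph{sum} $G+H$ is played on the disjoint union of the two boards, and its payoff is the sum of the two payoffs. We write $rG$ for the sum of $r$ copies of $G$, and note that $\delta(rG)=\delta(G)$.

The \emph{dual} game $G^*=(F,g^*)$ exchanges the roles of the players. It satisfies $V^\pm(G^*)=-V^\mp(G)$, $(G^*)_{+e}=(G_{-e})^*$ and $(G+H)^*=G^*+H^*$.

The next two lemmas are standard (see \cite{Mil53,Fei25}). We include their short proofs.

\begin{lemma}\label{lem:basic}
For every game $G$ and every element $e$ of its board,
\[
V^\pm(G_{-e})\le V^\pm(G)\le V^\pm(G_{+e}).
\]
Moreover, $V^-(G)\le V^+(G)\le V^-(G)+\delta(G)$.
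\end{lemma}

\begin{proof}
We use induction on the size of the board. The empty board is trivial, so fix $e\in F$.

We first show that $V^-(G)\le V^-(G_{+e})$. If $F=\{e\}$, this is the monotonicity of $g$. Otherwise let $e'$ be an optimal first move of Min in $G_{+e}$. By induction,
\[
V^-(G_{+e})=V^+((G_{-e'})_{+e})\ge V^+(G_{-e'})\ge V^-(G).
\]
Next we show that $V^+(G)\le V^+(G_{+e})$. Let $e'$ be an optimal first move of Max in $G$. If $e'=e$, then $V^+(G)=V^-(G_{+e})\le V^+(G_{+e})$ by induction. If $e'\ne e$, then
\[
V^+(G)=V^-(G_{+e'})\le V^-((G_{+e'})_{+e})\le V^+(G_{+e}).
\]
The inequalities for $G_{-e}$ follow by applying these two to $G^*$.

We now have $V^-(G)\le V^-(G_{+e})\le V^+(G)$. Finally, the payoffs of $G_{+e}$ and $G_{-e}$ differ by at most $\delta(G)$. So for an optimal first move $e$ of Max,
\[
V^+(G)=V^-(G_{+e})\le V^-(G_{-e})+\delta(G)\le V^-(G)+\delta(G).\qedhere
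\]
\end{proof}

\begin{lemma}[Milnor's inequalities]\label{lem:milnor}
For all games $G$ and $H$,
\[
V^-(G+H)\ge V^-(G)+V^-(H)\qquad\text{and}\qquad V^+(G+H)\le V^+(G)+V^+(H).
\]
\end{lemma}

\begin{proof}
We prove the first inequality together with
\begin{equation}\label{eq:mixed}
V^+(G+H)\ge V^+(G)+V^-(H),
\end{equation}
by induction on the total size of the boards. Both are trivial when the boards are empty.

Suppose that Min's optimal first move in $G+H$ is an element $e$ of $G$; the other case is symmetric. By (\ref{eq:mixed}) for smaller boards,
\[
V^-(G+H)=V^+(G_{-e}+H)\ge V^+(G_{-e})+V^-(H)\ge V^-(G)+V^-(H).
\]
If the board of $G$ is empty, then (\ref{eq:mixed}) follows from $V^+(H)\ge V^-(H)$. Otherwise let $e$ be an optimal first move of Max in $G$. Then
\[
V^+(G+H)\ge V^-(G_{+e}+H)\ge V^-(G_{+e})+V^-(H)=V^+(G)+V^-(H).
\]
The second inequality of the lemma is the first one for the dual games.
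\end{proof}

By Lemma~\ref{lem:milnor}, the sequence $V^-(rG)$ is superadditive in $r$ and the sequence $V^+(rG)$ is subadditive. By Lemma~\ref{lem:basic}, they differ by at most $\delta(G)$. Fekete's lemma then justifies the following definition.

\begin{definition}[Mean value \cite{Mil53,Han59}]
The \emph{mean value} of a game $G$ is
\[
\mv(G)=\lim_{r\to\infty}\frac{V^\pm(rG)}{r}=\sup_{r\ge1}\frac{V^-(rG)}r=\inf_{r\ge1}\frac{V^+(rG)}r .
\]
\end{definition}

Part (b) of the next lemma is the property that the values $V^\pm$ lack. An unclaimed element is worth half an item, and resolving it moves the mean value by at most half a marginal.

\begin{lemma}\label{lem:mean}
Let $G,H$ be games and let $e$ be an element of the board of $G$.
\begin{enumerate}
\item[(a)] $\mv(G+H)=\mv(G)+\mv(H)$ and $\mv(G^*)=-\mv(G)$.
\item[(b)] Both $\mv(G_{+e})-\mv(G)$ and $\mv(G)-\mv(G_{-e})$ lie in $[0,\delta(G)/2]$.
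\item[(c)] $\mv(G)-\delta(G)/2\le V^-(G)\le\mv(G)\le V^+(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:milnor} to $rG$ and $rH$, divide by $r$, and take the limit. The identity for $G^*$ follows from $V^\pm(rG^*)=-V^\mp(rG)$.

For (b), applying Lemma~\ref{lem:basic} once to each copy gives $V^-(rG)\le V^-(rG_{+e})$. Hence $\mv(G)\le\mv(G_{+e})$. For the upper bound, let $J$ be any game with two distinct elements $a,a'$, and let $J'=(J_{+a})_{+a'}$. We claim that
\begin{equation}\label{eq:pair}
V^-(J)\ge V^-(J')-\delta(J).
\end{equation}
Indeed, let Max, moving second in $J$, play as follows. If Min claims one of $a,a'$, she claims the other. If Min claims any other element, she answers by her optimal strategy for $J'$, and she moves arbitrarily once the board of $J'$ is exhausted. Her elements outside $\{a,a'\}$ form an outcome of that strategy, and she also holds at least one of $a,a'$. This proves (\ref{eq:pair}).

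Now group the $2r$ copies of $e$ in $2rG$ into $r$ pairs, and apply (\ref{eq:pair}) to one pair after another. We get $V^-(2rG)\ge V^-(2rG_{+e})-r\,\delta(G)$, and so $\mv(G)\ge\mv(G_{+e})-\delta(G)/2$. The bounds for $G_{-e}$ follow by duality.

In (c), the last two inequalities are the case $r=1$ of the definition. The first is trivial for an empty board. Otherwise,
\[
V^-(G)=\min_eV^+(G_{-e})\ge\min_e\mv(G_{-e})\ge\mv(G)-\delta(G)/2.\qedhere
\]
\end{proof}

\subsection{Multi-graphs}

In this subsection the agents are the vertices of a loopless multi-graph. Each agent $i$ has a game $G_i=(F_i,g_i)$, whose board is the set of edges incident to her. An \emph{orientation} $(S_1,\ldots,S_n)$ gives each edge to exactly one of its endpoints.

The first lemma is Feige's multi-graph theorem \cite{Fei25}. We state explicitly that one agent of our choice may move first, since this is what later makes the loss strictly smaller than one item.

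\begin{lemma}[\cite{Fei25}]\label{lem:walk}
For every agent $u$ there is an orientation with $g_u(S_u)\ge V^+(G_u)$ and $g_i(S_i)\ge V^-(G_i)$ for all $i\ne u$.
\end{lemma}

\begin{proof}
Let $\theta_u=V^+(G_u)$, and let $\theta_i=V^-(G_i)$ for $i\ne u$. We assign the edges one by one, and let $H_i$ be the game that remains for agent $i$. At every moment one agent holds a token, initially $u$. We maintain that $V^+(H_i)\ge\theta_i$ for the holder and $V^-(H_i)\ge\theta_i$ for everyone else.

Suppose that the holder $i$ has an unassigned edge. She takes an optimal first move $e$ of Max in $H_i$, and the token goes to the other endpoint $j$ of $e$. The invariant is kept, because
\[
V^-((H_i)_{+e})=V^+(H_i)\ge\theta_i\qquad\text{and}\qquad V^+((H_j)_{-e})\ge V^-(H_j)\ge\theta_j.
\]
If the holder $i$ has no unassigned edge, then $V^-(H_i)=V^+(H_i)$. We move the token to any agent $j$ who still has one, which is safe as $V^+(H_j)\ge V^-(H_j)$. When all edges are assigned, both values of $H_i$ equal $g_i(S_i)$.
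\end{proof}

The second lemma says that, in total, mean values can be matched from either side with no loss.

\begin{lemma}\label{lem:sum}
There is an orientation with $\sum_i g_i(S_i)\le\sum_i\mv(G_i)$, and there is an orientation with $\sum_i g_i(S_i)\ge\sum_i\mv(G_i)$.
\end{lemma}

\begin{proof}
The board of $H=G_1+\cdots+G_n$ contains two copies of each edge, one for each endpoint. Let Min start and play optimally, and let Max always reply with the other copy of the edge that Min has just claimed. Max ends with exactly one copy of each edge, so her set is an orientation. Its payoff is at most $V^-(H)\le\mv(H)=\sum_i\mv(G_i)$, by Lemma~\ref{lem:mean}. For the second orientation, let Max start and play optimally, and let Min copy her.
\end{proof}

\subsection{Fractional Allocations}

We now define the extension. Let $\Gamma_k=\{0,2^{-k},2\cdot2^{-k},\ldots,1\}^M$. For $k\ge1$ and $x\in\Gamma_k$, let $F_k(x)$ be the set of items $e$ for which $2^kx(e)$ is odd. For $S\subseteq F_k(x)$, put
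\[
x^S=x+2^{-k}\big(\one_S-\one_{F_k(x)\setminus S}\big)\in\Gamma_{k-1}.
\]
That is, $x^S$ rounds the odd coordinates in $S$ up and the other odd coordinates down.

\begin{definition}[Mean extension]
Let $f$ be monotone. Set $f^{(0)}(\one_S)=f(S)$. For $k\ge1$ and $x\in\Gamma_k$, let $G_k(f,x)$ be the game with board $F_k(x)$ and payoff $S\mapsto f^{(k-1)}(x^S)$, and set
\[
f^{(k)}(x)=\mv\big(G_k(f,x)\big).
\]
\end{definition}

The next lemma shows in particular that these payoffs are monotone, so the definition is valid.

\begin{lemma}\label{lem:lipschitz}
If $x$ and $x'=x+2^{-k}\one_{\{e\}}$ are both in $\Gamma_k$, then
\[
0\le f^{(k)}(x')-f^{(k)}(x)\le 2^{-k}\delta(f).
\]
Moreover, for $k\ge1$, every game $G_k(f,x)$ has largest marginal at most $2^{1-k}\delta(f)$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is the definition of $\delta(f)$. Let $k\ge1$. Adding an element to $S$ raises one coordinate of $x^S$ by $2^{1-k}$. By induction, the payoff of $G_k(f,x)$ is therefore monotone, with marginals at most $2^{1-k}\delta(f)$.

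The item $e$ belongs to exactly one of $F_k(x)$ and $F_k(x')$. In the first case $G_k(f,x')=G_k(f,x)_{+e}$, and in the second case $G_k(f,x)=G_k(f,x')_{-e}$. Lemma~\ref{lem:mean}(b) gives the bound in both cases.
\end{proof}

If $x\in\Gamma_{k-1}$, then $F_k(x)$ is empty and $f^{(k)}(x)=f^{(k-1)}(x)$. So the functions $f^{(k)}$ together define one function on the dyadic points of $[0,1]^M$. By Lemma~\ref{lem:lipschitz}, it is monotone and $\delta(f)$-Lipschitz in the $\ell_1$ norm. We denote its unique continuous extension to $[0,1]^M$ by $\hat f$. It has the same two properties, and $\hat f(\one_S)=f(S)$.

\begin{theorem}\label{thm:rounding}
Let $f_1,\ldots,f_n$ be monotone functions and let $y$ be a profile.
\begin{enumerate}
\item[(i)] There is a rounding $X$ of $y$ such that, for every agent $i$,
\[
f_i(X_i)\ge\hat f_i(y_i)-\big(1-2^{-n-1}\big)\,\delta(f_i).
\]
\item[(ii)] There is a rounding $X$ of $y$ with $\sum_if_i(X_i)\le\sum_i\hat f_i(y_i)$, and there is one with the reverse inequality.
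\end{enumerate}
\end{theorem}

\begin{proof}
Say that a profile $z'$ \emph{refines} a profile $z$ if it has the same supplies and agrees with $z$ wherever $z$ is $0$ or $1$. This relation is transitive, and the roundings of $y$ are exactly its refinements in $\Gamma_0^n$. The following claim removes one binary digit.

\begin{claim}\label{clm:digit}
Let $k\ge1$, let $z\in\Gamma_k^n$ be a profile, and let $u$ be an agent. For each of the following requirements, some refinement $z'\in\Gamma_{k-1}^n$ of $z$ satisfies it.
\begin{enumerate}
\item[(a)] $\hat f_u(z'_u)\ge\hat f_u(z_u)$, and $\hat f_i(z'_i)\ge\hat f_i(z_i)-2^{-k}\delta(f_i)$ for all $i\ne u$.
\item[(b)] $\sum_i\hat f_i(z'_i)\le\sum_i\hat f_i(z_i)$.
\item[(c)] $\sum_i\hat f_i(z'_i)\ge\sum_i\hat f_i(z_i)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:digit}]
For each item $e$, the number $\sum_i2^kz_i(e)=2^ks(e)$ is even. Hence an even number of agents have $e\in F_k(z_i)$. Pair these agents arbitrarily, and join each pair by an edge. Doing this for all items gives a loopless multi-graph, in which the edges at agent $i$ correspond one-to-one to the items of $F_k(z_i)$. Give agent $i$ the game $G_i=G_k(f_i,z_i)$. Then $\mv(G_i)=\hat f_i(z_i)$ and $\delta(G_i)\le2^{1-k}\delta(f_i)$.

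Given an orientation $(S_1,\ldots,S_n)$, let $z'_i=z_i^{S_i}$. In each pair one agent gains $2^{-k}$ of the item and the other loses $2^{-k}$, so the supplies do not change. Coordinates equal to $0$ or $1$ are not odd, so they do not change either. Thus $z'$ refines $z$, and the payoff of $G_i$ at $S_i$ is $\hat f_i(z'_i)$. Now (a) follows from Lemmas~\ref{lem:walk} and~\ref{lem:mean}(c), while (b) and (c) follow from Lemma~\ref{lem:sum}.
\end{proof}

For every $K$ there is a refinement $y^K\in\Gamma_K^n$ of $y$ that is within $2^{-K}$ of $y$ in every coordinate. To obtain it, round every $y_i(e)$ down to a multiple of $2^{-K}$. Then, for each item, round up instead just enough of the changed coordinates to restore its supply. This is possible because $s(e)$ is a multiple of $2^{-K}$ and lies between the sums of the lower and of the upper roundings. By the Lipschitz property,
\begin{equation}\label{eq:approx}
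|\hat f_i(y^K_i)-\hat f_i(y_i)|\le m2^{-K}\delta(f_i).
\end{equation}

For (i), choose $K\ge n$ with $m2^{-K}\le2^{-n-1}$. Starting from $y^K$, apply Claim~\ref{clm:digit}(a) for $k=K,K-1,\ldots,1$. Take $u=k$ when $k\le n$, and any $u$ otherwise. Agent $i$ loses nothing in step $k=i$. In units of $\delta(f_i)$, her total loss is therefore at most
\[
2^{-n-1}+\sum_{k=1}^K2^{-k}-2^{-i}\ \le\ 2^{-n-1}+1-2^{-n}\ =\ 1-2^{-n-1}.
\]

For (ii), apply Claim~\ref{clm:digit}(b) in every step. By (\ref{eq:approx}), this gives a rounding with
\[
\sum_if_i(X_i)\le\sum_i\hat f_i(y_i)+m2^{-K}\sum_i\delta(f_i).
\]
There are only finitely many roundings, so letting $K\to\infty$ removes the error term. The reverse inequality follows in the same way from Claim~\ref{clm:digit}(c).
\end{proof}

\subsection{An Ordinal Guarantee}

We now turn Theorem~\ref{thm:rounding} into a statement that does not mention the extension. Part (ii), applied to $d$ copies of a single agent, bounds her extended value from below. Part (i), applied to the actual agents, then delivers that value.

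\begin{definition}[Split]
Let $x\in[0,1]^M$, and let $d$ be a positive integer such that $dx$ is integral. A \emph{$d$-split} of $x$ is a tuple of sets $(P_1,\ldots,P_d)$ such that the vector $dx-\sum_j\one_{P_j}$ is nonnegative and its coordinates sum to at most $d-1$.
\end{definition}

A $d$-split always exists, since $dx$ has entries in $\{0,\ldots,d\}$. For $x=\one_A/d$, a $d$-split is a $d$-partition of $A\setminus D$ for some $D\subseteq A$ with $|D|\le d-1$.

\begin{theorem}\label{thm:split}
Let $v_1,\ldots,v_n$ be monotone functions and let $y$ be a fractional allocation. For each $i$, let $d_i$ be a positive integer such that $d_iy_i$ is integral. Then there is an allocation $X$ such that, for every agent $i$, the set $X_i$ lies in the support of $y_i$, and some $d_i$-split $(P_1,\ldots,P_{d_i})$ of $y_i$ satisfies
\[
v_i(X_i)\ge v_i(P_j)\qquad\text{for all } j\le d_i.
\]
\end{theorem}

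\begin{proof}
Let $\theta_i$ be the minimum of $\max_jv_i(P_j)$ over all $d_i$-splits of $y_i$. Call a set $T$ \emph{low} for agent $i$ if $v_i(T)<\theta_i$. Subsets of low sets are low. We must give every agent a set that is not low for her.

If agent $i$ has no low set, she is satisfied with any bundle, and we put $f_i=0$. Otherwise define
\[
f_i(S)=\min\{\,|S\setminus T|:\ T\subseteq S \text{ and } T\text{ is low for } i\,\}.
\]
This function is monotone and integer-valued, it has $\delta(f_i)\le1$, and it vanishes exactly on the low sets.

We claim that $\hat f_i(y_i)\ge1$ for every such agent. Consider $d_i$ copies of her, each with the function $f_i$ and the vector $y_i$. Their supplies $d_iy_i(e)$ are integers, so they form a profile. Theorem~\ref{thm:rounding}(ii) gives sets $S_1,\ldots,S_{d_i}$ with
\[
\sum_j\one_{S_j}=d_iy_i\qquad\text{and}\qquad\sum_jf_i(S_j)\le d_i\hat f_i(y_i).
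\]
Suppose that $\sum_jf_i(S_j)\le d_i-1$. Deleting $f_i(S_j)$ suitable items from each $S_j$ then gives a $d_i$-split all of whose parts are low, which contradicts the definition of $\theta_i$. So this integer sum is at least $d_i$, and the claim follows.

Finally, add a dummy agent with the zero function, and give her the unassigned fraction of every item. All supplies now equal $1$. Theorem~\ref{thm:rounding}(i) gives disjoint sets $X_i$, each inside the support of $y_i$. For every agent who has a low set, it gives $f_i(X_i)>\hat f_i(y_i)-1\ge0$. Hence $X_i$ is not low.
\end{proof}

\begin{corollary}\label{cor:minmax}
For arbitrary valuations and every $\mathbf d$-feasible multi-allocation $A$, there is an allocation with $X_i\subseteq A_i$ that gives each agent $i$ her minmax share $\nu_i^{d_i}(A_i)$ up to one good.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:split} to $y_i=\one_{A_i}/d_i$ and the monotone functions $v_i^+(S)=\max_{|D|\le1}v_i(S\cup D)$. The split $(P_1,\ldots,P_{d_i})$ of agent $i$ omits fewer than $d_i$ items of $A_i$. Add each omitted item to a different part. This gives a $d_i$-partition of $A_i$ whose $j$-th part has value at most $v_i^+(P_j)\le v_i^+(X_i)$. Therefore $\nu_i^{d_i}(A_i)\le v_i^+(X_i)$.
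\end{proof}

\section{Subadditive valuations}\label{sec:subadditive}

In this section we prove the tight bound for multi-allocations, and then treat arbitrary entitlements. We end by showing that the mean extension preserves subadditivity.

\subsection{Multi-allocations}

For a multi-allocation $A$, write $\delta_i=\max_{e\in A_i}v_i(\{e\})$, with $\delta_i=0$ if $A_i$ is empty. We give the lower bound first and then a matching upper bound.

\begin{lemma}\label{lem:lower}
For subadditive valuations and every $\mathbf d$-feasible multi-allocation $A$, there is an allocation with $X_i\subseteq A_i$ such that, for every agent $i$,
\[
v_i(X_i)\ \ge\ \frac1{d_i}\max\big\{\,v_i(A_i)-(d_i-1)\delta_i,\ \ \mu_i^{d_i}(A_i)\,\big\}.
\]
\end{lemma}

\begin{proof}
The vectors $y_i=\one_{A_i}/d_i$ form a fractional allocation, so Theorem~\ref{thm:split} applies. For each agent $i$ it gives a set $D\subseteq A_i$ with $|D|\le d_i-1$, and a $d_i$-partition of $A_i\setminus D$ into parts of value at most $v_i(X_i)$. By subadditivity,
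\[
d_i\,v_i(X_i)\ge v_i(A_i\setminus D)\ge v_i(A_i)-(d_i-1)\delta_i.
\]
Also, $D$ misses at least one part of every $d_i$-partition of $A_i$. Hence $v_i(A_i\setminus D)\ge\mu_i^{d_i}(A_i)$.
\end{proof}

The upper bound is the standard additive example (see \cite{Fei25} for $t=1$).

\begin{lemma}\label{lem:upper}
For all $d\ge2$ and $t\ge1$, there is a $d$-multi-allocation with additive valuations, $\delta_i=1$ and $v_i(A_i)=td-1$, such that every allocation gives some agent at most $(v_i(A_i)-(d-1)\delta_i)/d$.
\end{lemma}

\begin{proof}
Take $d$ agents who all hold the same $td-1$ items of value $1$. In every allocation some agent gets at most $t-1=(td-1-(d-1))/d$ items.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} together give our main result.

\begin{theorem}\label{thm:main}
For subadditive valuations and every $\mathbf d$-feasible multi-allocation $A$, there is an allocation with $X_i\subseteq A_i$ and
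\[
v_i(X_i)\ \ge\ \frac{v_i(A_i)}{d_i}-\frac{d_i-1}{d_i}\,\delta_i\qquad\text{for every agent } i.
\]
In particular, (\ref{eq:feige}) holds for every integer $d\ge2$. For every such $d$ the bound is tight, even for additive valuations.
\end{theorem}

We record two consequences for maximin shares. For $d=2$, both are due to Feige \cite{Fei25}. For general $d$, his version of (b) has $2\hat d-1$ in place of $2d-1$.

\begin{corollary}\label{cor:mms}
Let the valuations be subadditive and let $d\ge2$.
\begin{enumerate}
\item[(a)] If every item has positive value for at most $d$ agents, then some allocation gives each agent $i$ at least $\mu_i^d(M)/d$.
\item[(b)] If every instance has a $\rho$-MMS $d$-multi-allocation, then every instance has a $\frac{\rho}{2d-1}$-MMS allocation.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Lemma~\ref{lem:lower} with $A_i$ the set of items of positive value for agent $i$. By subadditivity the other items add no value to any bundle, so $\mu_i^d(A_i)=\mu_i^d(M)$.

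For (b) we follow \cite{Fei25}. Let $\alpha=\rho/(2d-1)$ and $\mu_i=\mu_i^n(M)$. While some remaining agent $i$ values a remaining item at least $\alpha\mu_i$, give it to her and remove both. Each removal affects at most one part of any other agent's maximin partition, so the remaining agents' maximin shares do not decrease. Take a $\rho$-MMS $d$-multi-allocation of the remaining instance. Theorem~\ref{thm:main} gives each remaining agent at least $(\rho-(d-1)\alpha)\mu_i/d=\alpha\mu_i$.
\end{proof}

\subsection{Arbitrary Entitlements}

Now each agent has an entitlement $b_i>0$, with $\sum_ib_i=1$. An additive agent can be given $b_iv_i(M)$ up to one good \cite{AMS20}. For subadditive agents, the entitlement has to be rounded down to a unit fraction, and nothing more is lost.

\begin{theorem}\label{thm:entitlements}
For subadditive agents with arbitrary entitlements, some allocation gives every agent $i$ value $v_i(M)/\lceil1/b_i\rceil$ up to one good.

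Furthermore, for every rational $b\in(0,1)$ there is an instance with an agent of entitlement $b$, such that no allocation meeting the other agents' guarantees gives her more than $v(M)/\lceil1/b\rceil$ up to one good.
\end{theorem}

\begin{proof}
Let $d_i=\lceil1/b_i\rceil$. Then $\sum_i1/d_i\le1$, so $(M,\ldots,M)$ is $\mathbf d$-feasible. The first statement follows from Corollary~\ref{cor:minmax} and the bound $\nu_i^{d_i}(M)\ge v_i(M)/d_i$.

For the second statement, write $b=a/q$ with integers $0<a<q$, and take $qt$ items. There are $q-a$ other agents, each with entitlement $1/q$ and the valuation $S\mapsto|S|$. Each of them must get at least $t-1$ items, which leaves at most $at+q-a$ items for our agent.

Let $\ell=at+q-a+1$, and give her the subadditive valuation $v(S)=\lceil|S|/\ell\rceil$. Even with one more good, her bundle is worth at most $1$. As $t$ grows, $qt/\ell$ tends to $1/b$ from below. Hence $v(M)=\lceil1/b\rceil$ for all large $t$.
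\end{proof}

\subsection{Subadditivity of the Extension}

Together with Theorem~\ref{thm:rounding}, the next proposition reduces individual value guarantees for indivisible goods to the same question for divisible goods with continuous subadditive valuations. The reduction loses less than one item per agent.

\begin{proposition}\label{prop:subadd}
If $v$ is a subadditive valuation, then $\hat v(x+z)\le\hat v(x)+\hat v(z)$ for all $x,z\in[0,1]^M$ with $x+z\le\one_M$.
\end{proposition}

\begin{proof}
We first check that $\widehat{v^*}(w)=-\hat v(\one_M-w)$ for all $w$. This holds on $\Gamma_0$ by definition. If it holds on $\Gamma_{k-1}$, then for $w\in\Gamma_k$ the game $G_k(v^*,w)$ is the dual of $G_k(v,\one_M-w)$. So it holds on $\Gamma_k$ by Lemma~\ref{lem:mean}(a), and everywhere by continuity.

Apply Theorem~\ref{thm:rounding}(ii) to the functions $v,v,v^*$ and the profile $(x,z,\one_M-x-z)$. We obtain a partition $(X_1,X_2,X_3)$ of $M$ with
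\[
v(X_1)+v(X_2)-v(X_1\cup X_2)\ \le\ \hat v(x)+\hat v(z)-\hat v(x+z).
\]
The left-hand side is nonnegative by subadditivity.
\end{proof}

\section{Conclusions and Open Problems}

We determined the worst-case loss of turning a $d$-multi-allocation into an allocation, for every $d$. It is the same for subadditive valuations as for additive ones. The proof rests on an extension of monotone set functions, built from mean values of picking games, against which fractional allocations can be rounded with a loss of less than one item per agent. We leave three questions open.

\begin{itemize}
\item \textbf{Computation:} Our proof uses optimal strategies in picking games. Can the guarantee of Theorem~\ref{thm:main} be met in polynomial time with demand queries? We do not know this even for $d=2$.

\item \textbf{Simultaneous Guarantees:} The two parts of Theorem~\ref{thm:rounding} may need different roundings. Is there one rounding that loses less than one item per agent and loses nothing in total?

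\item \textbf{Maximin Shares:} The optimal MMS ratio for subadditive agents lies between $1/8$ \cite{FF26} and $1/2$ \cite{GHSSY22}. The known proofs pass through multi-allocations. Can the ratio be improved by passing through general fractional allocations, valued by the mean extension?
\end{itemize}

\end{document}
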